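# On hyperbolic polyhedra which are nef cones of algebraic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a non-singular projective surface with Picard number $\rho\ge3$ and polyhedral Mori cone. Its nef cone defines a rational acute-angled polyhedron of finite volume in hyperbolic space of dimension $\rho-1$. We consider the converse problem: does every such polyhedron come from a surface?

We show that the answer is negative for every $\rho\ge 8$. There are polyhedra which occur in characteristic $2$ and in no other characteristic, and one of them is the chamber of an arithmetic reflection group.

We also show that over $\mathbb C$ the answer is positive, in every dimension, for all rational simplices with a finite vertex which have no right angles, or are Coxeter simplices. In particular, every rational quadratic space of signature $(1,\rho-1)$, $\rho\ge3$, is the Néron–Severi space of a surface with simplicial Mori cone.

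## 0. Introduction

Let $X$ be a non-singular projective surface with polyhedral Mori cone and $\rho=\operatorname{rk}\operatorname{NS}(X)\ge3$. The facets of its nef cone are orthogonal to the irreducible curves of negative square. Distinct curves intersect non-negatively, and nef classes have non-negative square. So the nef cone defines an acute-angled hyperbolic polyhedron of finite volume; see [N, Sect. 1]. We ask whether there are any other restrictions on this polyhedron.

Related existence problems have positive answers. Winters [Wi] showed that the evident numerical conditions on a configuration of curves suffice for it to be a fibre. By [HHMWW], every rational symmetric matrix with non-negative entries and one positive eigenvalue is, up to a factor, an intersection matrix of nef divisors on a surface. These theorems prescribe neither the Picard number nor the Mori cone. The cone is known in special classes, for instance for K3 surfaces [Ko]. For the state of the subject for surfaces of general type, see [FPP].

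Our first result (Theorem 1.1) implies that *a rational acute-angled simplex with a finite vertex is the nef polyhedron of a non-singular complex surface if it has no right angles, or if it is a Coxeter simplex.* We construct the negative curves one at a time. The curves already constructed are contracted to complete intersection singularities, and the next curve is drawn through these points. A weight in the ambient space then adjusts its self-intersection to any prescribed rational number.

Putting a given germ on a general complete intersection, in order to get a small class group, is an idea of [PS] and [BN]. Our intermediate steps are a weighted variant of the superisolated singularities of [Lu]. We control the Picard number by the Lefschetz theorems of Ravindra and Srinivas [RS1], [RS2].

Our second result (Theorem 2.1) is that *for every $\rho\ge8$ there is a rational acute-angled polyhedron of finite volume which is the nef polyhedron of no complex surface.* The obstruction is Lindström's theorem [Li] on the Fano matroid. Algebraic matroids were used in a similar way for tropical varieties by Yu [Y].

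These results do not give a complete list of nef polyhedra. The cases left open are stated at the end of Sect. 2.

## 1. Algebraic surfaces with prescribed simplicial Mori cone

Let $V$ be a vector space over $\mathbb Q$ with a symmetric bilinear form of signature $(1,\rho-1)$, $\rho\ge3$. Let $V^+$ be one half of the cone $\{x\in V\otimes\mathbb R\mid x^2>0\}$. Consider $e_1,\dots,e_m\in V$ with
$$e_i^2<0,\qquad e_i\cdot e_j\ge0\quad(i\ne j),$$
and put
$$\mathcal P=\{x\in V\otimes\mathbb R\mid x\cdot e_i\ge0\ \text{ for all } i\}.$$
We call $\mathcal P$ an *acute-angled cone* if it has non-empty interior and lies in $\overline{V^+}$. Right angles are allowed. We say that $\mathcal P$ is *realized* over an algebraically closed field if there are a non-singular projective surface $X$ over this field and an isometry $\operatorname{NS}(X)\otimes\mathbb Q\to V$ which takes the nef cone to $\mathcal P$.

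In this section $m=\rho$, so that $\mathcal P$ defines a simplex, and the ground field is $\mathbb C$. Put
$$g_{ij}=e_i\cdot e_j,\qquad G_k=(g_{ij})_{i,j\le k}.$$
The *diagram* $\Gamma$ has vertices $1,\dots,\rho$, and $i\ne j$ are joined if $g_{ij}>0$. It is connected. Otherwise one of its components would be negative definite, and a vector of the dual basis would have negative square. The vertex of the simplex opposite to the facet $e_\rho^\perp$ is finite exactly when $G_{\rho-1}$ is negative definite.

A graph is *chordal* if it has no induced cycle of length $\ge4$.

**Theorem 1.1.** *Let $\mathcal P$ be a simplicial acute-angled cone with $G_{\rho-1}$ negative definite. Suppose that one of the following conditions holds:*

(a) *$\Gamma$ is chordal;*

(b) *$\Gamma$ becomes a forest after removing the vertex $\rho$.*

*Then $\mathcal P$ is realized over $\mathbb C$.*

*Proof.* We write ICIS for a germ of isolated complete intersection singularity; non-singular germs are included. We use two known results.

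**(D)** *Finite determinacy* ([Hi], [Wa]). Let $f_1,\dots,f_r$ define an ICIS $S\subset(\mathbb C^n,0)$. For every $\ell$ there is $\kappa$ with the following property. If $h_1,\dots,h_r\in\mathfrak m^\kappa$, there is an isomorphism of $S$ onto the germ defined by $f_1+h_1,\dots,f_r+h_r$ which is congruent to the inclusion of $S$ modulo $\mathfrak m^\ell$.

**(L)** *Lefschetz theorems* ([RS1], [RS2]). Let $W$ be a normal complex projective variety and $L$ a very ample line bundle. If $\dim W\ge4$, the restriction $\operatorname{Cl}(W)\to\operatorname{Cl}(Y)$ is an isomorphism for general $Y\in|L|$. If $\dim W=3$ and $\omega_W\otimes L$ is globally generated, the same holds for very general $Y\in|L|$.

For $k<\rho$, a *local model* of $G_k$ consists of the following data:

- a finite disjoint union $S$ of two-dimensional ICIS $(S_\nu,p_\nu)$;
- a proper modification $\pi:\widetilde S\to S$ with $\widetilde S$ normal, which is an isomorphism exactly outside the points $p_\nu$ and has exceptional curves $E_1,\dots,E_k$;
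- positive rational numbers $c_1,\dots,c_k$.

These data must satisfy two conditions.

(M1) $c_ic_j\,E_i\cdot E_j=g_{ij}$ for all $i,j$.

(M2) All singularities of $\widetilde S$ are cyclic quotient singularities, and there is one integral combination of the $E_i$ which generates the local class group of each of them.

A *global model* is a normal projective surface with irreducible curves $E_1,\dots,E_\rho$ and positive rational numbers $c_i$, such that (M1) and (M2) hold and the $E_i$ form a basis of $\operatorname{Cl}\otimes\mathbb Q$.

Given a local model of $G_k$, let $S'$ be the union of those germs $S_\nu$ over which there is a curve $E_i$ with $g_{i,k+1}>0$. A *cutting function* is a holomorphic function $t$ on $S'$ with
$$\operatorname{div}(\pi^*t)=Z+C,\qquad c\,c_i\,C\cdot E_i=g_{i,k+1}\quad(i\le k).\tag{1.1}$$
Here $c>0$ is rational and $Z$ is exceptional, while $C$ has no exceptional components and misses the singular points of $\widetilde S$. If $S'$ is empty, we take $c=1$. If $k=\rho-1$, then $S'=S$, because $\Gamma$ is connected.

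**Lemma 1.1.** *Suppose that a local model of $G_k$ has a cutting function.*

(i) *If $k+1<\rho$, then $G_{k+1}$ has a local model which contains a neighbourhood of $E_1\cup\dots\cup E_k$ in $\widetilde S$. Near the exceptional curves lying over $S'$, the divisor $E_{k+1}+Z$ is principal.*

(ii) *If $k+1=\rho$, there is a global model.*

*Proof.* Put $\sigma=\det G_{k+1}/\det G_k$, where $\det G_0=1$. Then $\sigma<0$ in case (i) and $\sigma>0$ in case (ii).

*Step 1. The ambient space.* For integers $N\ge2$ and $w\ge1$ we define a variety $P$, a Cartier divisor $H$, a prime divisor $F$ and a chart $U\cong\mathbb C^{N+1}$ with coordinates $x_1,\dots,x_N,t$.

In case (i), $P$ is the blow-up of the ideal $(X_1,\dots,X_N,t^w)$ in $\mathbb C^{N+1}$. The divisor $H$ is the tautological one, $F$ is the reduced exceptional divisor, and $x_i=X_i/t^w$.

In case (ii), $P=\mathbb P(1,1,w,\dots,w)$ with coordinates $t_0,t_1,X_1,\dots,X_N$. Here $H=\mathcal O(w)$, $F=\{t_0=0\}$, $x_i=X_i/t_1^w$ and $t=t_0/t_1$.

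In both cases
$$F\cap U=\{t=0\},\qquad (F,H|_F)\cong(\mathbb P^N,\mathcal O(1)),\qquad wF\sim\pm H,$$
where the sign is that of $\sigma$. Hence
$$F^2\cdot H^{N-1}=\pm1/w.\tag{1.2}$$
The variety $P$ is non-singular outside $T=F\setminus U\cong\mathbb P^{N-1}$. Along $T$ it is locally the product of $T$ and the cyclic quotient singularity $\frac1w(1,\pm1)$, whose class group is generated by $F$. All polynomials of degree $\le d$ on $U$, and also $t^{wd}$, extend to sections of $dH$.

*Step 2. The linear system.* Take $N\ge2$ such that all germs of $S'$ embed in $\mathbb C^N$, and place them at distinct points. The graph of the cutting function embeds them in $U$. Then $p_\nu\in F\cap U$, the cutting function is the coordinate $t$, and $S_\nu$ is given by $N-1$ equations $f_{\nu,a}$.

For each of these germs choose an $\mathfrak m$-primary ideal $\mathfrak a_\nu\subset\mathcal O_{S_\nu}$ whose normalized blow-up is $\pi^{-1}(S_\nu)$. It exists because a suitable combination of the $E_i$ is a $\pi$-ample Cartier divisor. Let $J_\nu\subset\mathcal O_{U,p_\nu}$ be its preimage.

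Take $\ell$ so large that $\mathfrak m^\ell\subset\mathfrak m\,\mathfrak a_\nu$ on each $S_\nu$, and that $\ell$ exceeds all coefficients of $Z$. Take $\kappa$ given by (D) for this $\ell$ and all $\nu$. Let $I$ be the ideal of polynomials on $U$ whose germ at each $p_\nu$ lies in
$$(f_{\nu,1},\dots,f_{\nu,N-1})+J_\nu^\kappa .$$
It has finite colength, and we also regard it as an ideal sheaf on $P$.

Choose $d_0$ such that $I$ is generated in degrees $\le d_0$ and contains:

- the polynomial $t^{d_0}$;
- for each $i$, a monic polynomial of degree $d_0$ in $x_i$ alone;
- polynomials $\tilde f_1,\dots,\tilde f_{N-1}$ of degree $\le d_0$ with $\tilde f_a\equiv f_{\nu,a}\bmod J_\nu^\kappa$ for all $\nu$.

*None of these choices depends on $w$.* So we can now choose $d>d_0$ such that
$$w=d^{N-1}c^2/|\sigma|\tag{1.3}$$
is an integer, and use this $w$.

Let $\Lambda$ be the space of sections of $dH$ spanned by $t^{wd}$ and the polynomials in $I$ of degree $\le d$. It generates $I\cdot\mathcal O_P(dH)$. This is clear on $U$. On $P\setminus U$ the monic polynomials of degree $d$ in $x_i$ restrict to $X_i^d$. These sections have no common zero there in case (i). In case (ii) they have no common zero with $t_0^{wd}$.

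*Step 3. The surface.* Let $\overline Y\subset P$ be defined by general $s_1,\dots,s_{N-1}\in\Lambda$. By Bertini's theorem, $\overline Y$ is a non-singular surface outside $T$ and the points $p_\nu$, and it is transversal to $T$. The curve $\overline E=\overline Y\cap F$ is irreducible and reduced, since for $d>d_0$ the system $\Lambda$ embeds $(F\cap U)\setminus\{p_\nu\}$. At the points of $\overline Y\cap T$ the surface has cyclic quotient singularities, and $\overline E$ generates their class groups. By (1.2) and (1.3),
$$c^2\,\overline E^{\,2}=\sigma.\tag{1.4}$$

At $p_\nu$ the $s_a$ generate the module $I/J_\nu^\kappa$, because this is an open condition and it holds for the $\tilde f_a$. Over a local ring, two generating systems of the same length differ by an invertible matrix. Thus $\overline Y$ is given at $p_\nu$ by equations $f_{\nu,a}+h_a$ with $h_a\in J_\nu^\kappa\subset\mathfrak m^\kappa$. By (D) there is an isomorphism $\Phi:S_\nu\to(\overline Y,p_\nu)$ congruent to the inclusion modulo $\mathfrak m^\ell$.

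On this germ of $\overline Y$ the ideals $I$ and $J_\nu^\kappa$ coincide. By Nakayama's lemma and the choice of $\ell$, the ideal $\Phi^*J_\nu$ generates $\mathfrak a_\nu$. Therefore the normalized blow-up $Y$ of $\overline Y$ along $I$ is isomorphic, near the fibre over $p_\nu$, to $\pi^{-1}(S_\nu)$. In particular $Y$ contains the curves $E_i$ lying over $S'$.

Let $E_{k+1}\subset Y$ be the strict transform of $\overline E$, and put $c_{k+1}=c$. We have $\Phi^*t\equiv t\bmod\mathfrak m^\ell$. So these two functions, as sections of $\mathcal O(-Z)$, agree on the reduced exceptional set. It follows that $\Phi^*t$ has divisor $Z+E_{k+1}$, and that $E_{k+1}$ misses the old singular points. It also follows that
$$E_{k+1}\cdot E_i=-Z\cdot E_i=C\cdot E_i .$$

By (1.1), the matrix $(c_ic_jE_i\cdot E_j)$ agrees with $G_{k+1}$ except possibly in the last diagonal entry. The pull-back of $c\overline E$ is the projection of $cE_{k+1}$ orthogonal to $E_1,\dots,E_k$. So (1.4) shows that the last entries agree too, and (M1) holds. To get (M2), add $E_{k+1}$ to the old combination.

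In case (i), the $s_a$ are $N-1$ polynomials in $X_1,\dots,X_N,t$. They define a surface which is non-singular outside the origin, hence an ICIS. The surface $Y$ is a modification of it. Together with the germs of $S\setminus S'$, this is the required local model.

*Step 4. The class group in case* (ii). Let $W$ be the normalized blow-up of $P$ along $I$, and let $L=I\cdot\mathcal O_W(dH)$. This line bundle is generated by $\Lambda$, and it is ample because $d>d_0$. By Bertini's theorem, the zero locus of the $s_a$ on $W$ is a normal surface, so it is $Y$.

Each exceptional prime divisor of $W$ cuts out an irreducible reduced curve on $Y$, and distinct divisors cut out distinct curves. So we can number these divisors $F_1,\dots,F_{\rho-1}$ with $F_i|_Y=E_i$. Together with the strict transform $F_\rho$ of $F$, they generate $\operatorname{Cl}(W)$.

Cut $W$ down to a threefold by general members of $|nL|$. Then cut it down to a surface $Y'$ by a very general member of $|n'L|$. Here $n$, and after it $n'$, are large perfect squares. By (L), the irreducible curves $E_i'=F_i|_{Y'}$ generate $\operatorname{Cl}(Y')$.

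We check (M2) for $Y'$. Every singular point of $Y'$ is a general point of a component $R$ of $\operatorname{Sing}W$ of codimension two in $W$. Since $L$ is ample, $Y$ also meets $R$ transversally at general points. Take a log resolution of $(W,\sum F_i)$. It restricts to resolutions of $Y$ and $Y'$. Over a dense open subset of $R$, the following data of its fibres are constant: the genera and the intersection matrix of the components, and their intersection numbers with the strict transforms of the $F_i$. These data determine whether a surface singularity is a cyclic quotient. If it is, they also determine its class group and the classes of the $F_i$ in it. So (M2) passes from $Y$ to $Y'$.

For the same reason the $F_i$ are $\mathbb Q$-Cartier outside a closed subset of codimension $\ge3$. Thus the cycle classes $F_i\cdot F_j$ of codimension two are defined on $W$, and
$$E_i'\cdot E_j'=n^{N-2}n'\,(F_i\cdot F_j\cdot L^{N-1})=n^{N-2}n'\,(E_i\cdot E_j).$$
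The factor is a perfect square, so we get (M1) by rescaling the $c_i$. Since $G_\rho$ is non-degenerate, the $E_i'$ are independent. Thus $Y'$ is a global model. ∎

The next two lemmas supply the cutting functions.

**Lemma 1.2.** *Under condition* (a), *$G_{\rho-1}$ has a local model with a cutting function.*

*Proof.* By Dirac's theorem [Di], a chordal graph can be ordered, with any prescribed vertex last, so that the later neighbours of each vertex are pairwise adjacent. We use such an order with $\rho$ last.

Starting from the empty model, we construct local models of $G_k$ by Lemma 1.1(i). They have the following property.

$(*)$ For each $l\le k$, near those connected components of $E_1\cup\dots\cup E_{l-1}$ which meet $E_l$, there is a function $t_l$ with divisor of the form $E_l+\sum_{i<l}a_iE_i$.

It is enough to show that a model with $(*)$ has a cutting function.

Put $A=\{i\le k\mid g_{i,k+1}>0\}$. By Grauert's theorem [Gr] we can contract the negative definite set of curves $E_i$, $i\notin A$. This gives a normal surface $S_A$ over $S$. We claim that all $E_l$, $l\in A$, are $\mathbb Q$-Cartier on $S_A$.

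By (M2) we only have to consider the image $q$ of a connected component $B$ of the subgraph on $\{1,\dots,k\}\setminus A$. Let $l\in A$ be adjacent to $B$. We show that all vertices of $B$ are smaller than $l$.

If not, there is a path from $l$ to some $j\in B$, $j>l$, whose inner vertices are smaller than $l$. Take a shortest such path. If it had inner vertices, the smallest of them would have two later neighbours on the path. These would be adjacent, and the path could be shortened. So $l$ and $j$ are adjacent. But then $j$ and $k+1$ are both later neighbours of $l$. Hence $j\in A$, a contradiction.

Thus $t_l$ is defined near the curves of $B$, and it descends to a function at $q$. Its divisor is $E_l+\sum_{i\in A,\,i<l}a_iE_i$. The claim follows by induction on $l$.

By negative definiteness there is a rational combination $Z_0$ of the $E_l$, $l\in A$, with
$$Z_0\cdot E_l=-g_{l,k+1}/c_l<0\quad\text{on } S_A .$$
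Then $-Z_0$ is ample over $S$. So $\mathcal O(-MZ_0)$ is invertible and generated by its sections for some integer $M>0$. A general section is a function with divisor $MZ_0+C$, where $C$ contains no $E_l$ and misses any given finite set of points of the exceptional curves. We take for this set the singular points and the images of the contracted curves. The function satisfies (1.1) with $c=1/M$. ∎

**Lemma 1.3.** *Under condition* (b), *$G_{\rho-1}$ has a local model with a cutting function.*

*Proof.* We treat each tree separately and choose a root $r$ in it. Let $G$ be its Gram matrix. It is indecomposable and negative definite, with non-negative entries off the diagonal. By the Perron–Frobenius theorem, all entries of $-G^{-1}$ are positive. Multiply the $e_i$ by the entries of its $r$-th column. After this, all row sums of $G$ vanish except the $r$-th, which is a negative rational number $-\varepsilon$.

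Blow up $(\mathbb C^2,0)$ with weights $(1,b)$. We get a curve $E_r$ with $E_r^2=-1/b$. Choose $b\in\mathbb N$ and a rational $c_r>0$ with $c_r^2/b=\varepsilon$.

Suppose that $E_l$ has been constructed, and let $i$ be a neighbour of $l$ further from the root. At a general point of $E_l$ take coordinates $u,v$ with $E_l=\{u=0\}$. Blow up this point with coprime weights $(\alpha,\beta)$, where $\alpha/\beta=g_{il}/c_l^2$. Call the new curve $E_i$, and put $c_i=\alpha c_l$. Then
$$c_ic_lE_i\cdot E_l=g_{il},\qquad c_i^2E_i^2=-g_{il},$$
and $c_l^2E_l^2$ decreases by $g_{il}$. At the end the off-diagonal entries and the row sums are those of $G$. This gives (M1).

The first blow-up creates a cyclic quotient point whose class group is generated by $E_r$. Each later one creates cyclic quotient points of coprime orders $\alpha$ and $\beta$, and $E_i$ generates both class groups. So the coefficients required in (M2) can be chosen successively by the Chinese remainder theorem.

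Choose $M>0$ such that all numbers $Mg_{i\rho}/c_i$, for all the trees, are integers. Take this number of smooth curve germs transversal to $E_i$ at general points. In each copy of $(\mathbb C^2,0)$, the image of their union has an equation. These equations form a cutting function. ∎

It remains to remove the singularities without increasing the Picard number.

**Lemma 1.4.** *Let $Y$ be a normal projective surface with cyclic quotient singularities. Suppose that one Weil divisor generates all its local class groups. Then, for every sufficiently large and divisible $n$, there are a non-singular surface $X$ and a finite morphism $f:X\to Y$ of degree $n$ such that*
$$f^*:\operatorname{Cl}(Y)\otimes\mathbb Q\to\operatorname{Pic}(X)\otimes\mathbb Q$$
*is bijective. We can arrange that finitely many given irreducible curves have irreducible preimages.*

*Proof.* Adding a sufficiently ample Cartier divisor, we may assume that the given divisor $D$ is ample. Consider the normal projective cone
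$$Q=\operatorname{Proj}\Big(\bigoplus_{j\ge0}H^0(Y,jD)\Big)[z],\qquad \deg z=1 .$$
Outside its vertex, $Q$ maps to $Y$, and over the non-singular locus of $Y$ it is a line bundle. Over a neighbourhood of a singular point it is $(\mathbb C^2\times\mathbb C)/\mu_r$. Here $\mu_r$ acts freely on $\mathbb C^2\setminus0$, and it acts faithfully on $\mathbb C$ because $D$ generates the class group. Hence $Q$ has isolated singularities, and $\operatorname{Cl}(Q)=\operatorname{Cl}(Y)$.

A very general $X\in|\mathcal O_Q(n)|$ misses the vertex and the singular points. It is non-singular, and it is finite of degree $n$ over $Y$. The other statements follow from (L) and Bertini's theorem. ∎

By Lemmas 1.1–1.3 there is a global model $Y$. Apply Lemma 1.4 to it, with $n$ a perfect square. We get a non-singular surface $X$ and an isometry $\operatorname{NS}(X)\otimes\mathbb Q\cong V$, under which each $e_i$ is a positive multiple of the class of an irreducible curve. Every other irreducible curve intersects these curves non-negatively. So its class lies in
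$$\mathcal P\subset\overline{V^+}\subset\mathcal P^*=\mathbb R_{\ge0}e_1+\dots+\mathbb R_{\ge0}e_\rho .$$
Thus the Mori cone of $X$ is $\mathcal P^*$, and the nef cone is $\mathcal P$. (This last argument is that of [N, Example 1.2].) Theorem 1.1 is proved. ∎

**Example 1.1.** If the simplex has no right angles, then $\Gamma$ is complete, hence chordal. So *every compact rational simplex with all dihedral angles less than $\pi/2$ is realized.* These conditions on $e_1,\dots,e_\rho\in V\otimes\mathbb R$ are open, and a compact regular simplex satisfies them. Therefore *every $V$ is isometric to $\operatorname{NS}(X)\otimes\mathbb Q$ for a surface $X$ with simplicial Mori cone.*

**Example 1.2.** The diagram of a finite Coxeter group is a forest. So *every rational Coxeter simplex with a finite vertex is realized.* This includes the Weyl chamber of every symmetrizable hyperbolic Kac–Moody algebra of rank $\rho\ge3$ whose diagram has a subdiagram of finite type with $\rho-1$ vertices.

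**Example 1.3.** A graph with at most four vertices is chordal or is a $4$-cycle. So for $\rho=3,4$ all simplicial acute-angled cones with a finite vertex are realized.

For $\rho=3$ only ideal triangles remain. After rescaling the $e_i$, such a triangle has $e_i^2=-a$ and $e_i\cdot e_j=a$ for some rational $a>0$.

For $a=2$, the lattice spanned by the $e_i$ is the Néron–Severi lattice of a K3 surface, as is every even hyperbolic lattice of rank $\le10$ [Mo]. A vector of square $-2$ in it has odd sum of coordinates. So any two such vectors have product $\equiv2\bmod4$, and their mirrors do not cross. Hence the triangle is a chamber of the group generated by their reflections, and it is isometric to the nef polygon of the K3 surface. Lemma 1.4, with $2n/a$ a rational square, gives all other values of $a$.

Thus *for $\rho=3$ every simplicial acute-angled cone is realized.*

## 2. Polyhedra which occur only in characteristic two

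**Theorem 2.1.** *For every $\rho\ge8$ there is an acute-angled cone $\mathcal P_\rho$ of dimension $\rho$ which is realized over an algebraically closed field $k$ if and only if $\operatorname{char}k=2$. The cone $\mathcal P_8$ has $14$ facets and is a chamber of an arithmetic reflection group.*

*Proof.* We begin in characteristic $2$. Let $X_8$ be the blow-up of $\mathbb P^2$ at its seven $\mathbb F_2$-points, with exceptional curves $E_p$. This surface is well known; see [CT]. Let $L_1,\dots,L_7$ be the $\mathbb F_2$-lines and $\widetilde L_i$ their strict transforms.

Fix an $\mathbb F_2$-point $p_0\in L_1$. Define $X_9$ by blowing up $\widetilde L_1\cap E_{p_0}$. Define $X_{10},X_{11},\dots$ by blowing up, each time, the intersection of the strict transform of $L_1$ with the last exceptional curve.

On $X_8$ we have
$$-3K\sim\sum_i\widetilde L_i+2\Big(\widetilde L_1+\sum_{p\in L_1}E_p\Big).\tag{2.1}$$
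Each further blow-up takes place at the crossing of two components with coefficients $3$ and $2$. The new curve gets the coefficient $3+2-3=2$. So $-3K_{X_\rho}$ is represented by an effective divisor whose support contains the total transform of $L_1$. In particular it is big.

By [TVV], a non-singular projective rational surface with big anticanonical class has a finitely generated Cox ring, and hence a polyhedral Mori cone. We define $\mathcal P_\rho$ to be the nef cone of $X_\rho$. It is an acute-angled cone, and it does not depend on the algebraically closed field of characteristic $2$.

Let $C\subset X_8$ be an irreducible curve of negative square, different from all $E_p$ and $\widetilde L_i$. Let $d$ be the degree of its image in $\mathbb P^2$. By (2.1), $-K\cdot C\ge2d/3$. By adjunction, $-K\cdot C\le1$. So $C$ comes from a line through at least two of the seven points, a contradiction.

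Thus $\mathcal P_8$ has $14$ facets. They are orthogonal to vectors of squares $-1$ and $-2$, and the dihedral angles are $\pi/2$ and $\pi/4$. The reflections in the facets preserve $\operatorname{NS}(X_8)$. Since the volume is finite, they generate an arithmetic group with chamber $\mathcal P_8$.

Now suppose that $\mathcal P_\rho$ is realized by a surface $X$ over $k$, with $\operatorname{char}k\ne2$.

Let $\mathcal C$ be the set of curves on $X_\rho$ consisting of the strict transforms of the seven lines and all curves contracted in $\mathbb P^2$. They all have negative square. Their dual graph is the incidence graph of $\mathbb P^2(\mathbb F_2)$, with one edge subdivided if $\rho>8$. So it contains no triangles.

An extremal ray of negative square in the Mori cone of a surface is spanned by an irreducible curve. Hence each $C\in\mathcal C$ corresponds, under the isometry, to a positive rational multiple of an irreducible curve $C'\subset X$. By linearity, each divisor $D$ supported on $\mathcal C$ gives a $\mathbb Q$-divisor $D'$ on $X$, and intersection numbers are preserved.

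Let $D_i$ be the total transform of $L_i$ on $X_\rho$. The effective divisors $D_1',\dots,D_7'$ are numerically equivalent and have positive square.

**Lemma 2.1.** *Let $L_i,L_j,L_l$ be three distinct lines.*

(a) *If they are not concurrent, the supports of $D_i',D_j',D_l'$ have no common point.*

(b) *If they are concurrent, there is an effective $\mathbb Q$-divisor $B'$ such that $D_i'-B'$, $D_j'-B'$, $D_l'-B'$ are effective and have pairwise disjoint supports.*

*Proof.* (a) Suppose there is a common point. Choose a component through it in each of the three divisors. Any two of the corresponding curves of $\mathcal C$ are equal or intersect. The dual graph has no triangles, so at most two of these curves are distinct. Then they have a common point on $X_\rho$, and the three lines are concurrent.

(b) Let $p$ be the common point, and let $B$ be the total transform of $E_p$ on $X_\rho$. Then $D_i-B$, $D_j-B$, $D_l-B$ are distinct fibres of the projection from $p$. Components of different fibres are distinct curves with intersection number zero. The same is then true of the corresponding curves on $X$. ∎

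We spread out $X$ and these divisors over a finitely generated subring of $k$, and specialize at a general closed point. This gives a non-singular projective surface over $\overline{\mathbb F}_q$ with $q$ odd.

Intersection numbers are preserved, and so are the open conditions of Lemma 2.1. Numerical equivalences are preserved too. Indeed, by the Hodge index theorem a divisor $N$ is numerically trivial if and only if $N^2=N\cdot H=0$, where $H$ is ample. So we may work over $\overline{\mathbb F}_q$.

Over this field every numerically trivial line bundle is torsion. Thus, for a suitable $n$, the divisors $nD_i'$ are the zero divisors of sections $s_1,\dots,s_7$ of one line bundle $M$ with $M^2>0$. We regard the $s_i$ as elements of the ring $\bigoplus_{j\ge0} H^0(M^{\otimes j})$, which has transcendence degree at most $3$.

In case (a) of Lemma 2.1, the sections $s_i,s_j,s_l$ define a morphism to $\mathbb P^2$. It is surjective because $M^2>0$. So these sections are algebraically independent.

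In case (b), after removing their common factor, the three sections generate a line bundle of square zero. They map the surface to a curve, so they are algebraically dependent.

Hence $s_1,\dots,s_7$ give an algebraic representation of the Fano matroid over $\overline{\mathbb F}_q$. By Lindström's theorem [Li], this matroid has algebraic representations only over fields of characteristic $2$. This contradiction proves Theorem 2.1. ∎

Over $\mathbb C$ we leave open the following cases:

- simplices with $\rho\ge4$ and all vertices at infinity;
- simplices with $\rho\ge5$ whose diagrams satisfy neither (a) nor (b) of Theorem 1.1;
- non-simplicial cones with $3\le\rho\le7$.

For $\rho\ge8$ we have no criterion which decides whether a given non-simplicial cone is realized.
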